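\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\renewcommand{\theparagraph}{\Alph{paragraph}.}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\DD{\mathbb D}
\def\Vc{\mathcal V}\def\Mc{\mathcal M}\def\Lc{\mathcal L}
\def\k{\mathbf k}\def\1{\mathbf 1}\def\bU{\mathbf U}
\def\on{\operatorname}
\def\Sym{\on{Sym}}\def\Perv{\on{Perv}}\def\PB{\on{PB}}\def\FPS{\on{FPS}}
\def\Id{\on{Id}}\def\Re{\on{Re}}\def\Im{\on{Im}}
\def\lra{\longrightarrow}\def\ol{\overline}

\title{Braided bialgebras and perverse sheaves:\\ the localization theorem by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
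\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapranov and Schechtman which identifies:
\begin{itemize}
\item[(i)] Connected graded bialgebras in a braided abelian category.
\item[(ii)] Factorizable perverse sheaves on the symmetric products of $\CC$.
\end{itemize}
The proof is an induction on the degree. On either side, adding a component of degree $n$ means factoring one morphism, determined by the lower degrees, through a new object. We show that the two morphisms are the same. No Cousin complexes, shuffle combinatorics or Koszul duality are needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Goal of the paper.}
Let $\Vc$ be a braided abelian category. The Localization Theorem of Kapranov and Schechtman \cite[Th.~3.3.1]{KS1} matches connected graded bialgebras $A=\bigoplus A_n$ in $\Vc$ with factorizable systems $(F_n)$ of $\Vc$-valued perverse sheaves on the spaces $\Sym^n(\CC)$. Their proof writes down a complex of sheaves for each $A$ and $n$. Most of the work goes into showing that this complex is constructible for the complex stratification, perverse and factorizable. Our goal is a proof in which no such complex has to be built.

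\paragraph{The method: one degree at a time.}
The passage from sheaves to bialgebras is the easy direction. Take sections of $F_n$ over the divisors in a rectangle, with compact supports in the vertical direction only. The result is $A_n$. Restriction to two columns gives the comultiplication, extension by zero from two rows gives the multiplication, and the bialgebra axiom says that these two operations commute.

To see that this functor is an equivalence, fix all the data in degrees $<n$. Then:
\begin{itemize}
\item[(1)] Extending the bialgebra to degree $n$ means factoring a certain morphism $M\to N$ through an object $A_n$.
\item[(2)] The sheaf $F_n$ is already known away from the main diagonal; call this part $G$. Extending $G$ means factoring a morphism $\phi(G_!)\to\phi(G_*)$, where $G_!$ and $G_*$ are the two extreme perverse extensions and $\phi$ is the functor of total vanishing cycles.
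\end{itemize}
The stalk of $G_!$ on the diagonal is a bar-complex, and it has no cohomology in degrees $-1$ and $-2$. This says exactly that $M=\phi(G_!)$. Dually, $N=\phi(G_*)$. So (1) and (2) are the same problem.

\paragraph{Description of results.}
Theorem \ref{thm:main} is the Localization Theorem with its five supplementary properties, for an arbitrary $\Vc$ with bi-exact tensor product. The base field may have any characteristic. Theorem \ref{thm:shuffle} recovers the description \cite[Th.~3.3.3]{KS1} of the sheaves attached to the tensor, cotensor and Nichols algebras. From \cite{KS1} we take the definitions and the general sheaf formalism, but none of the intermediate results.

One property needs a correction. The compatibility with Verdier duality holds after a reflection of the plane, which the formulation in \cite{KS1} omits. Without the reflection it contradicts another part of the theorem, see Ch.~\ref{sec:ex}.

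\paragraph{Summary of the paper.}
Ch.~\ref{sec:perv} deals with a single symmetric product and proves the gluing statement behind (2). Ch.~\ref{sec:fact} defines the two categories, describes one inductive step in each, and states the theorems. The proofs are in Ch.~\ref{sec:proof}. Ch.~\ref{sec:ex} illustrates the case $n=2$.

\paragraph{Relation to previous work.}
The proof in \cite{KS1} uses Cousin complexes, computes their stalks by contingency matrices, and relies on the contractibility of shuffle complexes. The later descriptions of perverse sheaves by mixed Bruhat sheaves \cite{KS2} and Janus sheaves \cite{KS4} also go through Cousin complexes, while \cite{KS3} uses the Localization Theorem as an input. Those methods provide explicit models of the sheaves. Ours does not: the localization functor appears as a quasi-inverse.

Another route, used by Gaitsgory and Lysenko \cite{Ga,GL}, combines Koszul duality between bialgebras and $E_2$-algebras \cite{Ta} with Lurie's description of $E_2$-algebras as factorization algebras \cite{Lu}; see also \cite{Co}. The idea that the two directions of the plane carry the two operations of a bialgebra comes from these works and from \cite{KS1}.

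The individual tools used below also have known sources. Proposition \ref{prop:glue} is a form of the gluing theorem of MacPherson and Vilonen \cite{MV}. The role of an exact retraction in that theorem was isolated by Franjou and Pirashvili \cite{FP}, and the auxiliary object in our proof resembles Beilinson's maximal extension \cite{Be}. Exactness of $\phi$ is known from \cite{BFS,KS1}; we prove it by the dimension count familiar from hyperbolic localization \cite{Br,MiV}. The sheets in Lemma \ref{lem:gen} are the cells of \cite{KS2}, where Verdier duality twisted by a reflection also appears.

Truncated bialgebras and truncated factorizable sheaves were studied by Carnovale, Esposito and Rubio y Degrassi \cite{CER1,CER2}. Proposition \ref{prop:descent} is a variant of \cite[Th.~A]{CER2}, and an equivalence of truncated categories, such as our Proposition \ref{prop:trunc}, is anticipated in the introduction to \cite{CER2}. What we add is the comparison of (1) with (2), and the proof of the theorem that results from it.

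\section{Perverse sheaves on a symmetric product}\label{sec:perv}

\subsection{Conventions}

\paragraph{Sheaves.}
Let $\k$ be a field and $\Vc$ a $\k$-linear abelian category. We work in the formalism in which the theorem is stated \cite[\S1.4]{KS1}: bounded constructible complexes with values in $\Vc$, the derived functors $f^*,f_*,f_!,f^!$, base change, the K\"unneth formula and Verdier duality. All subsets considered are semialgebraic. A local system on a complex $d$-manifold is perverse when put in degree $-d$. We use the following standard facts.
\begin{itemize}
\item[(F1)] Let $i$ and $j$ be complementary closed and open embeddings of unions of strata. For the perverse t-structures, $i_*,j^*$ are t-exact, $i^*,j_!$ are right t-exact, and $i^!,j_*$ are left t-exact \cite[\S1.4]{BBD}.
\item[(F2)] Perverse sheaves and their morphisms glue over open coverings \cite[\S2.1]{BBD}.
\item[(F3)] Let $N$ be a complex of sheaves of vector spaces on $\RR^n$ whose cohomology is constant along open rays from $0$. Then $R\Gamma_{\{0\}}(\RR^n,N)\to R\Gamma_c(\RR^n,N)$ is an isomorphism \cite[Prop.~3.7.5]{KaS}.
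\end{itemize}

\paragraph{Strata and cells.}
Fix $n\geq1$ and stratify $X=X_n=\Sym^n(\CC)$ by multiplicities. A stratum of divisors with $l$ distinct points has complex dimension $l$. We write $D(X)\supset\Perv(X)$ for the categories of $\Vc$-valued complexes and perverse sheaves constructible for this stratification, and similarly for open subsets of $X$. Let $i_0$ be the embedding of the divisor $0=n\cdot[0]$, and $i_K$ that of
\[
K=\Sym^n(\RR)=\{x_1\leq\dots\leq x_n\}\subset\RR^n .
\]
The {\em cuts} of an ordered partition $\alpha=(\alpha_1,\dots,\alpha_l)$ of $n$, of length $l=l(\alpha)$, are the sums $\alpha_1+\dots+\alpha_a$ with $0<a<l$. Define convex subsets of $K$ by
\[
K_\alpha=\{x_s<x_{s+1}\text{ if and only if $s$ is a cut}\},\qquad
W_\alpha=\{x_s<x_{s+1}\text{ for every cut }s\}.
\]
The {\em cell} $K_\alpha$ has real dimension $l$ and is a submanifold of a stratum of complex dimension $l$. The open set $W_\alpha$ is the union of the $K_\beta$ with $\beta$ refining $\alpha$. In particular $W_{(n)}=K$ and $K_{(n)}=\RR$. By $\k_Y$ we denote the constant sheaf on a locally closed set $Y$, extended by zero.

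\subsection{Sections with mixed supports}

\paragraph{The functors $h_P$.}
Consider the proper map with finite fibers
\[
\pi=(\Re,\Im):X\lra K\times K,
\]
and let $p_1,p_2$ be the projections of $K\times K$.

\begin{lem}\label{lem:gen}
For $P\in D(X)$, the complex $\pi_*P$ lies in the triangulated category generated by the sheaves $V\otimes(\k_{\ol K_\alpha}\boxtimes\k_{K_\beta})$, $V\in\Vc$.
\end{lem}

\begin{proof}
A divisor over $K_\alpha\times K_\beta$ has the form $\sum m_{ab}[x_a+iy_b]$, with $x_a$ and $y_b$ strictly increasing. Fixing the integers $m_{ab}$ gives a section of $\pi$ lying in one stratum. So over $K_\alpha\times K_\beta$ the map $\pi$ is a trivial finite covering, and $\pi_*P$ has constant cohomology. Hence $\pi_*P$ is an iterated extension of shifts of sheaves $V\otimes(\k_{K_\alpha}\boxtimes\k_{K_\beta})$. By induction on dimension, each $\k_{K_\alpha}$ lies in the triangulated category generated by the $\k_{\ol K_\gamma}$.
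\end{proof}

For open sets $C,C'\subset K$ put
\[
h_P(C,C')=R\Gamma\bigl(C,\;p_{1!}(\pi_*P|_{C\times C'})\bigr)\in D^b(\Vc).
\]
This is a bifunctor. It is contravariant in $C$ by restriction, and covariant in $C'$ by extension by zero.

\begin{prop}\label{prop:h}
(a) Let $C_1\subset C$ be convex open sets which meet the same cells. For every open $C'$, the maps $h_P(C,C')\to h_P(C_1,C')$ and $h_P(C',C_1)\to h_P(C',C)$ are isomorphisms.

(b) We have $i_K^!P\simeq\Re_!P$. This complex has constant cohomology on each cell. Its stalk on $K_\alpha$ is $h_P(W_\alpha,K)$, and the generalization maps are the restrictions.

(c) The map $R\Gamma_c\bigl(C',p_{2*}(\pi_*P|_{C\times C'})\bigr)\to h_P(C,C')$, which enlarges the family of supports, is an isomorphism.
\end{prop}

\begin{proof}
Put $G=\pi_*P$, and let $e$ be the embedding of $K\times\{0\}$. Since $\pi^{-1}(K\times\{0\})=K$, we have $i_K^!P=e^!G$. Adjunction gives a map from it to $p_{1!}G=\Re_!P$. Now all the assertions concern triangulated functors of $G$ and morphisms between them. So we may assume $G=V\otimes(\k_{\ol K_\gamma}\boxtimes\k_{K_\beta})$.

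Both sides of (c) are then
\[
V\otimes R\Gamma(C\cap\ol K_\gamma,\k)\otimes R\Gamma_c(C'\cap K_\beta,\k).
\]
An inclusion of nonempty convex sets induces an isomorphism on $R\Gamma(-,\k)$. It also does so on $R\Gamma_c(-,\k)$ if both sets are open in the same cell. This gives (a). The map $e^!G\to p_{1!}G$ is an isomorphism by (F3). Finally, $p_{1!}G$ is a shifted constant sheaf on $\ol K_\gamma$, and the convex set $W_\alpha\cap\ol K_\gamma$ is nonempty exactly when $K_\alpha\subset\ol K_\gamma$. This gives the rest of (b).
\end{proof}

\paragraph{Total vanishing cycles.}
Put
\[
\phi(P)=h_P(K,K)=(i_K^!P)_0 .
\]
This is the functor denoted $\Phi_{\rm tot}$ in \cite{KS1}. Let $i:Z\to X$ be the embedding of the main diagonal $Z=\{n\cdot[z]\}\simeq\CC$, and $j:X^\circ\to X$ that of its complement. The functor $\iota(V)=i_*\underline V_Z[1]$ is a t-exact equivalence from $D^b(\Vc)$ to the subcategory of $D(X)$ supported on $Z$.

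\begin{prop}\label{prop:exact}
The functor $\phi:D(X)\to D^b(\Vc)$ is t-exact, and $\phi\circ\iota\simeq\Id$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:h}(b) and base change,
\[
R\Gamma(K,i_K^!P)=\phi(P)=R\Gamma_c(\Sym^n(i\RR),P).
\]
Let $l=l(\alpha)$. If $P\in{}^pD^{\leq0}$, its restriction to the $l$-dimensional cell $iK_\alpha$ lies in degrees $\leq-l$. So the right side lies in degrees $\leq0$. If $P\in{}^pD^{\geq0}$, its $!$-restriction to the stratum containing $K_\alpha$ lies in degrees $\geq-l$. As $K_\alpha$ has real codimension $l$ in that stratum, the $!$-restriction to $K_\alpha$ lies in degrees $\geq0$. So the left side lies in degrees $\geq0$. Lastly, $\phi\iota(V)=R\Gamma_c(i\RR,\underline V[1])=V$.
\end{proof}

\subsection{Gluing along the main diagonal}

For $G\in\Perv(X^\circ)$ put $G_!={}^pH^0j_!G$ and $G_*={}^pH^0j_*G$. These are the left and right adjoints of $j^*$ on perverse sheaves. We write $c$ for both canonical maps $j_!G\to j_*G$ and $G_!\to G_*$. Let $\Mc$ be the category of pairs $(G,E)$, with $G\in\Perv(X^\circ)$ and $E\in\Vc$, equipped with maps
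\[
\phi(G_!)\overset{a}\lra E\overset{b}\lra\phi(G_*),\qquad ba=\phi(c).
\]
Since $\phi(G_!)$ is right exact in $G$ and $\phi(G_*)$ is left exact, $\Mc$ is abelian, with kernels and cokernels taken componentwise.

\begin{prop}\label{prop:glue}
The functor $T:\Perv(X)\to\Mc$, $P\mapsto(j^*P,\phi(P))$, with $a,b$ induced by the adjunction maps, is an equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{prop:exact}, $T$ is exact and kills no nonzero object. So it is faithful and reflects isomorphisms.

\smallskip
{\em Every subobject $(G,E)\subset T(P)$ comes from a subobject of $P$.} Put
\[
P_1=\on{im}(G_!\to P)\ \subset\ P_2=\ker\bigl(P\to(j^*P/G)_*\bigr).
\]
Both restrict to $G$, so $P_2/P_1$ is supported on $Z$. Compatibility of $E\subset\phi(P)$ with $a$ and $b$ gives $\phi(P_1)\subset E\subset\phi(P_2)$. Since $\phi\iota\simeq\Id$, there is $P'$ between $P_1$ and $P_2$ with $\phi(P')=E$, as required.

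\smallskip
{\em $T$ is full.} The graph of a morphism $T(P)\to T(Q)$ comes from a subobject $P'\subset P\oplus Q$. The projection $P'\to P$ is an isomorphism, because it becomes one under $T$. So $P'$ is the graph of a lift of the given morphism.

\smallskip
{\em $T$ is essentially surjective.} By the first step and exactness, it suffices to present a given $(G,E)$ as a quotient of some $T(P)$. The cone of $c:j_!G\to j_*G$ is supported on $Z$, so it has the form $\iota(B)$. This gives the lower triangle below. Since $\phi(j_*G)$ lies in degrees $\geq0$, we may regard $b$ as a map $E\to\phi(j_*G)$. Pull back the triangle along $\beta=\phi(q)b:E\to B$:
\[
\xymatrix{
j_!G\ar[r]^u\ar@{=}[d]&Q\ar[r]^v\ar[d]^f&\iota(E)\ar[r]\ar[d]^{\iota(\beta)}&j_!G[1]\ar@{=}[d]\\
j_!G\ar[r]^c&j_*G\ar[r]^q&\iota(B)\ar[r]^{\partial}&j_!G[1].}
\]
As $\phi(\partial)\beta=0$, the map $\phi(v)$ has a section $s$. We have $\phi(q)(\phi(f)s-b)=0$, so $\phi(f)s-b=\phi(c)t$ for some $t:E\to\phi(j_!G)$. Replacing $s$ by $s-\phi(u)t$, we get $\phi(f)s=b$.

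Put $P={}^pH^0Q$. Then $j^*P=G$, and $u,f$ induce the adjunction maps $G_!\to P\to G_*$. So $T(P)$ is the diagram
\[
\phi(G_!)\xrightarrow{\ (\Id,0)\ }\phi(G_!)\oplus E\xrightarrow{\ (\phi(c),\,b)\ }\phi(G_*).
\]
It maps onto $(G,E)$ by $\Id_G$ and $(a,\Id_E)$.
\end{proof}

\section{Factorizable perverse sheaves and bialgebras}\label{sec:fact}

From now on $(\Vc,\otimes,\1,R)$ is braided, and $\otimes$ is $\k$-bilinear and exact in each variable. The braiding extends to complexes by the Koszul sign rule.

\subsection{Primitive bialgebras}

\paragraph{Bar and cobar.}
A {\em primitive bialgebra} is a graded bialgebra $A=(A_n)_{n\geq0}$ in $\Vc$ whose unit and counit identify $A_0$ with $\1$. Thus we have an associative multiplication with components $\mu_{p,q}$ and a coassociative comultiplication with components $\Delta_{p,q}$. These components are identities when $pq=0$. For positive $p,q,r,s$ with $p+q=r+s$ they satisfy
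\begin{equation}\label{eq:bialg}
\Delta_{r,s}\,\mu_{p,q}=\sum_{\substack{a+b=p,\ c+d=q\\ a+c=r,\ b+d=s}}
(\mu_{a,c}\otimes\mu_{b,d})(\Id\otimes R_{A_b,A_c}\otimes\Id)(\Delta_{a,b}\otimes\Delta_{c,d}).
\end{equation}
Let $\PB$ be the category of primitive bialgebras.

For an ordered partition $\alpha$ of $n$ put $A_\alpha=A_{\alpha_1}\otimes\dots\otimes A_{\alpha_l}$. The maps $\mu_{p,q}$ make these objects into a commutative cube, the {\em bar-cube}. The maps $\Delta_{p,q}$ make them into the {\em cobar-cube}. The total complexes are the {\em bar-complex} $B_n(A)$, with $A_\alpha$ in degree $-l(\alpha)$, and the {\em cobar-complex} $B_n^\dagger(A)$, with $A_\alpha$ in degree $l(\alpha)$.

\paragraph{Adding one degree.}
Let $\PB_{\leq n}$ be the category obtained by keeping only the data and axioms of total degree $\leq n$. For $A\in\PB_{\leq n-1}$ define, summing over ordered partitions of $n$,
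\begin{align*}
M(A)&=\on{coker}\Bigl(\bigoplus_{l(\alpha)=3}A_\alpha\xrightarrow{\ \mu\otimes\Id-\Id\otimes\mu\ }\bigoplus_{l(\alpha)=2}A_\alpha\Bigr),\\
N(A)&=\ker\Bigl(\bigoplus_{l(\alpha)=2}A_\alpha\xrightarrow{\ \Delta\otimes\Id-\Id\otimes\Delta\ }\bigoplus_{l(\alpha)=3}A_\alpha\Bigr).
\end{align*}
In total degree $n$, the right side of \eqref{eq:bialg} involves only $A$. So the axioms in degree $n$ can be restated as follows.

\begin{prop}\label{prop:alg-step}
$\PB_{\leq n}$ is the category of objects $A\in\PB_{\leq n-1}$ equipped with a diagram
\[
M(A)\overset{\bar\mu}\lra A_n\overset{\bar\Delta}\lra N(A)
\]
whose composite has the matrix elements prescribed by \eqref{eq:bialg}. At most one morphism $M(A)\to N(A)$ has these matrix elements.\qed
\end{prop}

\subsection{Factorizable perverse sheaves}

\paragraph{Tensor products placed in the plane.}
A braiding provides a product $\bigotimes_{(z_a)}V_a$ of objects placed at distinct points $z_a\in\CC$. It depends locally constantly on the points and is compatible with the little disks operad \cite[\S3.2]{KS1}, \cite[Ch.~5--6]{Fr}. We normalize it using the function $\ell=\Re+\Im$. On the convex region $\ell(z_1)<\dots<\ell(z_m)$ it is $V_1\otimes\dots\otimes V_m$, and transport along a counterclockwise half-turn of two adjacent points is $R$.

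A {\em packing} is a finite unordered set $\bU$ of disjoint nonempty convex open subsets of $\CC$. Its union is denoted $|\bU|$. Placing a point $z_U$ in each $U\in\bU$ defines a tensor product $\bigotimes_\bU$ and an external product $\boxtimes_\bU$, which preserves perverse sheaves. Write $\bU'\leq\bU$ if $|\bU'|\subset|\bU|$, and let $\bU'|U$ be the set of members of $\bU'$ contained in $U$. Contracting each $U$ linearly towards $z_U$ identifies $\bigotimes_{\bU'}$ with $\bigotimes_{U\in\bU}\bigotimes_{\bU'|U}$. The choices involved form contractible spaces, so these identifications are canonical and associative.

Put $\Sym(U)=\bigsqcup_{n\geq0}\Sym^n(U)$. Then $\Sym|\bU|=\prod_{U\in\bU}\Sym(U)$.

\begin{Defi}\label{def:FPS}
A {\em factorizable perverse sheaf} is a sequence $F=(F_n\in\Perv(X_n))_{n\geq0}$ with an isomorphism
\[
m_\bU:\ \boxtimes_\bU\,F|_{\Sym(U)}\lra F|_{\Sym|\bU|}
\]
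for each packing $\bU$. For $\bU'\leq\bU$ we require that, on $\Sym|\bU'|$,
\begin{equation}\label{eq:assoc}
m_{\bU'}=m_\bU\circ\boxtimes_{U\in\bU}\,m_{\bU'|U}.
\end{equation}
Morphisms must commute with the $m_\bU$. The resulting category is denoted $\FPS$.
\end{Defi}

The empty packing identifies $F_0$ with $\1$. By \eqref{eq:assoc}, $m_{\{U\}}=\Id$, and a member of $\bU$ carrying degree $0$ can be dropped. In \cite{KS1} only round disks inside the unit disk $D$ are allowed. We check below that this gives the same category.

\paragraph{Adding one degree.}
Define $\FPS_{\leq n}$ by keeping the data and axioms of total degree $\leq n$.

\begin{prop}\label{prop:descent}
There is a functor $\FPS_{\leq n-1}\to\Perv(X_n^\circ)$, $F\mapsto F^\circ$, such that $\FPS_{\leq n}$ is the category of pairs $F\in\FPS_{\leq n-1}$, $P\in\Perv(X_n)$ equipped with an isomorphism $F^\circ\simeq j^*P$.
\end{prop}

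\begin{proof}
Consider the sets $Y=\prod_{U\in\bU}\Sym^{d_U}(U)$ with $0<d_U<n$ and $\sum d_U=n$. They form a basis of the topology of $X_n^\circ$, and the intersection of two of them is a finite disjoint union of such sets. Each $Y$ carries the perverse sheaf $F_Y=\boxtimes_\bU F_{d_U}$. An inclusion $Y'\subset Y$ forces $\bU'\leq\bU$, and so gives an isomorphism
\[
\boxtimes_{U}\,m_{\bU'|U}:\ F_{Y'}\lra F_Y|_{Y'}.
\]
These isomorphisms involve only degrees $<n$, and they are transitive by \eqref{eq:assoc} in those degrees. By (F2), the $F_Y$ glue to a perverse sheaf $F^\circ$.

The new factorization data in degree $n$ are isomorphisms $F_Y\to F_n|_Y$. Condition \eqref{eq:assoc} in degree $n$ says that they are compatible with the inclusions $Y'\subset Y$. By (F2), such data amount to an isomorphism $F^\circ\simeq j^*F_n$. Compatibility of a morphism with this isomorphism can likewise be tested on the sets $Y$.
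\end{proof}

The sets $Y$ made from round disks in $D$ form a basis of $X_n^\circ\cap\Sym^n(D)$. So, given the lower degrees, the degree $n$ data of \cite{KS1} amount to an isomorphism $F^\circ\simeq j^*F_n$ over this subset. Restriction of perverse sheaves from $X_n^\circ$ to this subset is an equivalence, because a radial expansion of $D$ onto $\CC$ preserves the strata. By induction on $n$, the two definitions of $\FPS$ agree.

\subsection{Statement of the localization theorem}

Let $g_n:\Sym^n_{\neq}(\CC)\to X_n$ be the embedding of the open stratum. For $V\in\Vc$, let $\Lc_n(V[1])$ be the shifted local system on this stratum with stalks $\bigotimes_{(z_1,\dots,z_n)}V[1]$.

If $\Vc$ is rigid, we identify $(V\otimes W)^*$ with $W^*\otimes V^*$. The dual bialgebra $A^*$ then has multiplication $\Delta^t$ and comultiplication $\mu^t$. Let $\DD$ be Verdier duality. Let $\tau$ be the involution of $X_n$ induced by the reflection $x+iy\mapsto-y-ix$. (Any other reflection is isotopic to this one and would serve equally well.)

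\begin{thm}[Kapranov--Schechtman]\label{thm:main}
There is an equivalence $L:\PB\to\FPS$, $A\mapsto(L_n(A))$, such that for all $n\geq1$:
\begin{itemize}
\item[(a)] $g_n^*L_n(A)\simeq\Lc_n(A_1[1])$.
\item[(b)] $\phi(L_n(A))\simeq A_n$.
\item[(c)] $i_K^!L_n(A)$ is a sheaf in degree $0$. Its stalks on the cells and its generalization maps form the $n$th cobar-cube of $A$.
\item[(d)] $i_0^*L_n(A)\simeq B_n(A)$.
\item[(e)] If $\Vc$ is rigid, then $L_n(A^*)\simeq\tau^*\DD L_n(A)$.
\end{itemize}
\end{thm}

The tensor algebra $T_!(V)$ and the cotensor algebra $T_*(V)$ are the primitive bialgebras with components $V^{\otimes n}$ in which all $\mu_{p,q}$, respectively all $\Delta_{p,q}$, are identities. The Nichols algebra $T_{!*}(V)$ is the image of the bialgebra map $\omega:T_!(V)\to T_*(V)$ extending $\Id_V$.

\begin{thm}[Kapranov--Schechtman]\label{thm:shuffle}
The functor $L_n$ takes $\omega$ to the canonical map $g_{n!}\Lc_n(V[1])\to g_{n*}\Lc_n(V[1])$, and takes $T_{!*}(V)$ to the intermediate extension $g_{n!*}\Lc_n(V[1])$.
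\end{thm}

\section{Proof of the Localization Theorem: rectangles and gluing}\label{sec:proof}

We construct a functor $\Phi:\FPS\to\PB$ and prove that it is an equivalence. In degree $n$, the constructions of \S\S\ref{subsec:rect}--\ref{subsec:stalk} use only $F_0,\dots,F_n$. So they apply to the truncated categories as well.

\subsection{The bialgebra of a factorizable sheaf}\label{subsec:rect}

\paragraph{Sections over rectangles.}
Let $F\in\FPS$. For finite unions of open intervals $O,O'\subset\RR$, consider the graded object
\[
H(O,O')=\bigl(h_{F_n}(\Sym^nO,\Sym^nO')\bigr)_{n\geq0}.
\]
In other words, we restrict $F$ to $\Sym(O\times O')$, apply $\Re_!$, and take $R\Gamma$ over $\Sym(O)$. The component of degree $0$ is $\1$. Put
\[
A=H(\RR,\RR),\qquad\text{so that}\quad A_n=\phi(F_n)\in\Vc .
\]
For a nonempty interval $I$, the set $\Sym^n(I)$ is convex and meets all the cells. So for intervals $I,J$, Proposition \ref{prop:h}(a) gives isomorphisms
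\[
H(I,J)\longleftarrow H(\RR,J)\lra A.
\]
We use them to identify $H(I,J)$ with $A$. By bifunctoriality, all maps induced by inclusions of intervals become the identity.

\begin{lem}\label{lem:kun}
Let $\bU$ be the packing formed by the components $I\times J$ of $O\times O'$. For $O_1\subset O$ and $O_1'\subset O'$ there are isomorphisms
\[
H(O_1,O_1')\simeq\bigotimes_{I\times J\in\bU}H(O_1\cap I,\,O_1'\cap J).
\]
They are natural in $O_1,O_1'$ and transitive under successive shrinkings of $O,O'$. In particular, $H(O,O')\simeq\bigotimes_\bU A$.
\end{lem}

\begin{proof}
The space $\Sym(O_1\times O_1')$ is the product of the spaces $\Sym((O_1\cap I)\times(O_1'\cap J))$, and $m_\bU$ identifies the restriction of $F$ to it with an external product. The map $\Re$ is the product of the maps $\Re$ of the factors, followed by the addition map
\[
\prod_{I\times J}\Sym(O_1\cap I)\lra\Sym(O_1).
\]
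The latter is proper in each degree, so its direct image does not change $R\Gamma$. Now apply the K\"unneth formula. Transitivity is \eqref{eq:assoc}.
\end{proof}

\paragraph{The operations.}
Let $O$ have $p$ components, taken in increasing order. Place the marked points of $O\times\RR$ on a horizontal line and those of $\RR\times O$ on a vertical line. In both cases $\ell$ increases along the points, so $\bigotimes_\bU A=A^{\otimes p}$. Restriction and extension by zero give
\[
\Delta^{(p)}:A\lra H(O,\RR)=A^{\otimes p},\qquad
\mu^{(p)}:A^{\otimes p}=H(\RR,O)\lra A.
\]
These maps do not depend on $O$. Indeed, by Lemma \ref{lem:kun}, an inclusion which is bijective on components induces the identity of $A^{\otimes p}$. Any two choices of $O$ are joined by a chain of such inclusions.

By bifunctoriality, we get the same maps if $\RR\times\RR$ is replaced by any rectangle. Lemma \ref{lem:kun} now describes $H$ completely:
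\begin{itemize}
\item[($*$)] The restriction $H(O,O')\to H(O_1,O')$ is the tensor product, over the components $I\times J$ of $O\times O'$, of the maps $\Delta^{(p)}$, where $p$ is the number of components of $O_1\cap I$. Extensions by zero are given in the same way by the maps $\mu^{(p)}$.
\end{itemize}

\begin{prop}
The maps $\mu=\mu^{(2)}$ and $\Delta=\Delta^{(2)}$ make $A$ into a primitive bialgebra $\Phi(F)$, functorially in $F$.
\end{prop}

\begin{proof}
Apply ($*$) to three intervals inside two. It shows that both $(\Delta\otimes\Id)\Delta$ and $(\Id\otimes\Delta)\Delta$ equal $\Delta^{(3)}$. Applied to one interval inside two, it shows that the projection $\Delta^{(0)}:A\to\1$ is a counit. The same arguments apply to $\mu$.

Now let $O$ have two components. By bifunctoriality the square
\[
\xymatrix@C=4em{
H(\RR,O)\ar[r]^{\mu}\ar[d]&H(\RR,\RR)\ar[d]^{\Delta}\\
H(O,O)\ar[r]&H(O,\RR)}
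\]
commutes. Here $H(O,O)$ is the product of four copies of $A$ placed at points $z_{ab}=x_a+iy_b$, with $x_1<x_2$ and $y_1<y_2$.

By ($*$), the left arrow is $\Delta\otimes\Delta$ when the factors are grouped by rows. This grouping means $x_2-x_1\ll y_2-y_1$, and then $\ell$ orders the points as $z_{11},z_{21},z_{12},z_{22}$. The bottom arrow is $\mu\otimes\mu$ when the factors are grouped by columns. This means $x_2-x_1\gg y_2-y_1$, and the order is $z_{11},z_{12},z_{21},z_{22}$. On the way from the first position to the second, the two middle points change order once, with $z_{12}-z_{21}$ turning counterclockwise. Hence
\[
\Delta\mu=(\mu\otimes\mu)(\Id\otimes R\otimes\Id)(\Delta\otimes\Delta),
\]
which is \eqref{eq:bialg}.
\end{proof}

\subsection{Stalks and costalks}\label{subsec:stalk}

\begin{prop}\label{prop:stalk}
Let $A=\Phi(F)$ and $n\geq1$. Then $i_K^!F_n$ is the sheaf given by the $n$th cobar-cube of $A$, and
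\[
i_0^*F_n\simeq B_n(A),\qquad i_0^!F_n\simeq B_n^\dagger(A).
\]
\end{prop}

\begin{proof}
Write $h=h_{F_n}$. Let $O$ have components $I_1<\dots<I_l$, where $l=l(\alpha)$. The component $\prod\Sym^{\alpha_a}(I_a)$ of $\Sym^n(O)$ is a convex open subset of $W_\alpha$ meeting the same cells. So Proposition \ref{prop:h}(a) gives
\[
h(W_\alpha,K)\simeq A_\alpha\simeq h(K,W_\alpha),
\]
independently of $O$, as before. For a refinement $\beta$ of $\alpha$, choose the intervals for $\beta$ inside the corresponding ones for $\alpha$. Then ($*$) shows that the $h(W_\alpha,K)$ form the cobar-cube and the $h(K,W_\alpha)$ form the bar-cube. The first assertion now follows from Proposition \ref{prop:h}(b).

Take the tensor product, over $1\leq s<n$, of the two-term complexes $\k_{\{x_s<x_{s+1}\}}\to\k_K$. This gives a resolution of $\k_{K_{(n)}}$:
\begin{equation}\label{eq:koszul}
0\to\k_{W_{(1,\dots,1)}}\to\dots\to\bigoplus_{l(\alpha)=2}\k_{W_\alpha}\to\k_K\to\k_{K_{(n)}}\to0 .
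\end{equation}
Apply to it the two functors
\[
S\mapsto R\Gamma\bigl(K,\Re_!(F_n\otimes_\k\Im^*S)\bigr),\qquad
S\mapsto R\on{Hom}_\k(S,i_K^!F_n),
\]
both with values in $D^b(\Vc)$. They take $\k_{W_\alpha}$ to $h(K,W_\alpha)$ and $h(W_\alpha,K)$ respectively. These lie in degree $0$. So the values on $\k_{K_{(n)}}$ are the total complexes of the two cubes, with $A_n$ in degree $0$, that is, $B_n(A)[-1]$ and $B_n^\dagger(A)[1]$.

We can also compute these values directly, since $F_n$ is constant along translations. We have $\Im^{-1}(K_{(n)})=K\times\RR$, so the first value is $R\Gamma(K,i_K^*F_n)[-1]$. This equals $i_0^*F_n[-1]$, because $i_K^*F_n$ is conic. The second value is the cohomology of $F_n$ with support in the line $K_{(n)}$, which is $i_0^!F_n[1]$.
\end{proof}

\subsection{The induction: proof of Theorem \ref{thm:main}}

\paragraph{The equivalence.}

\begin{prop}\label{prop:trunc}
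For every $n\geq0$, the functor $\Phi:\FPS_{\leq n}\to\PB_{\leq n}$ is an equivalence.
\end{prop}

\begin{proof}
For $n=0$ both categories are trivial. Let $n\geq1$ and assume the statement for $n-1$. Take $F\in\FPS_{\leq n-1}$, and put $A=\Phi(F)$ and $G=F^\circ$. By Proposition \ref{prop:descent}, every perverse extension $P$ of $G$ defines an object $(F,P)$ of $\FPS_{\leq n}$. Its image under $\Phi$ is a diagram
\[
M(A)\overset{\bar\mu_P}\lra\phi(P)\overset{\bar\Delta_P}\lra N(A),
\]
natural in $(F,P)$. Proposition \ref{prop:stalk} gives
\[
\begin{aligned}
\ker\bar\mu_P&=H^{-2}(i_0^*P),&\qquad\on{coker}\bar\mu_P&=H^{-1}(i_0^*P),\\
\ker\bar\Delta_P&=H^{1}(i_0^!P),&\on{coker}\bar\Delta_P&=H^{2}(i_0^!P).
\end{aligned}
\]

We apply this to $P=G_!$ and $P=G_*$. Since $i^*j_!=0$ and $i^!j_*=0$, the truncation triangles and (F1) give
\[
i^*G_!\simeq i^*({}^p\tau_{\leq-1}j_!G)[1]\in{}^pD^{\leq-2}(Z),\qquad
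i^!G_*\simeq i^!({}^p\tau_{\geq1}j_*G)[-1]\in{}^pD^{\geq2}(Z).
\]
As $Z$ is a complex line, $i_0^*G_!$ lies in degrees $\leq-3$ and $i_0^!G_*$ lies in degrees $\geq3$. We conclude that
\begin{equation}\label{eq:key}
\bar\mu_{G_!}:M(A)\lra\phi(G_!),\qquad\bar\Delta_{G_*}:\phi(G_*)\lra N(A)
\end{equation}
are isomorphisms. They are natural in $F$.

For any $P$, the adjunction maps are morphisms $(F,G_!)\to(F,P)\to(F,G_*)$ in $\FPS_{\leq n}$. By naturality, $\bar\mu_P=a\,\bar\mu_{G_!}$ and $\bar\Delta_P=\bar\Delta_{G_*}b$, where $a,b$ are the structure maps of $T(P)$. In the same way,
\[
\bar\Delta_{G_*}\,\phi(c)\,\bar\mu_{G_!}=\bar\Delta_{G_!}\,\bar\mu_{G_!}.
\]
This is the morphism prescribed by \eqref{eq:bialg}, because $\Phi(F,G_!)$ lies in $\PB_{\leq n}$.

Thus $\Phi$ is isomorphic to the composite
\[
\FPS_{\leq n}\lra\bigl\{F,\ \phi(G_!)\to E\to\phi(G_*)\bigr\}\lra\bigl\{A,\ M(A)\to E\to N(A)\bigr\}=\PB_{\leq n},
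\]
where the braces denote the categories of diagrams with the prescribed composites. The first arrow is an equivalence by Propositions \ref{prop:descent} and \ref{prop:glue}. The second is an equivalence by \eqref{eq:key} and the inductive hypothesis. The equality is Proposition \ref{prop:alg-step}.
\end{proof}

A morphism in $\FPS$ or $\PB$ is a compatible sequence of morphisms of truncations. So $\Phi:\FPS\to\PB$ is fully faithful. Given $A\in\PB$, choose $F^{(n)}\in\FPS_{\leq n}$ and isomorphisms $\Phi(F^{(n)})\simeq A_{\leq n}$. These determine isomorphisms $F^{(n+1)}_{\leq n}\simeq F^{(n)}$, along which the $F^{(n)}$ assemble into a preimage of $A$. So $\Phi$ is an equivalence, and we define $L$ to be a quasi-inverse.

\paragraph{Properties (a)--(d).}
Let $F=L(A)$. Property (b) holds by the definition of $\Phi$. Properties (c) and (d) are part of Proposition \ref{prop:stalk}. For (a), note that $X_1$ is its own main diagonal, so $F_1=\iota(A_1)$ is the constant complex $A_1[1]$. The maps $m_\bU$ for $n$ disks, each carrying degree $1$, identify $g_n^*F_n$ locally with $\Lc_n(A_1[1])$. These identifications glue by \eqref{eq:assoc}.

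\paragraph{Property (e).}
Let $\Vc$ be rigid, so that $R_{V,W}^t=R_{V^*,W^*}$. Dualizing the local system $\bigotimes_{(z_a)}V_a$ reverses the order of the factors and replaces transport by its inverse transpose. The reflection $\tau$ reverses both the order given by $\ell$ and the direction of half-turns. Hence
\[
\Bigl(\bigotimes\nolimits_{(z_a)}V_a\Bigr)^*\simeq\bigotimes\nolimits_{(\tau z_a)}V_a^*,
\]
compatibly with transport and with grouping of factors. So $F^\vee=\tau^*\DD F$ is factorizable, its structure maps being the inverse transposes of the $m_{\tau\bU}$.

Verdier duality turns $R\Gamma\circ p_{1!}$ into $R\Gamma_c\circ p_{1*}$, and $\tau$ covers the map $(u,v)\mapsto(-v,-u)$ of $K\times K$. Together with Proposition \ref{prop:h}(c), this gives
\[
H_{F^\vee}(O,O')\simeq H_F(-O',-O)^* .
\]
This isomorphism is natural in $O,O'$. It respects Lemma \ref{lem:kun}, since duality and enlargement of supports commute with external products. Take one of $O,O'$ to be $\RR$ and let the other have two components, whose order is reversed by the minus sign. We find that $\Phi(F^\vee)$ has components $A_n^*$, multiplication $\Delta^t$ and comultiplication $\mu^t$. So $F^\vee\simeq L(A^*)$. This completes the proof of Theorem \ref{thm:main}.\qed

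\subsection{Shuffle algebras: proof of Theorem \ref{thm:shuffle}}

This deduction follows \cite[\S4.4]{KS1}. By factorization and Proposition \ref{prop:stalk}, the stalk of $L_n(A)$ at a divisor with multiplicities $\lambda_a$ is a tensor product of the complexes $B_{\lambda_a}(A)$. The costalk is a tensor product of the $B^\dagger_{\lambda_a}(A)$.

For $m\geq2$, both $B_m(T_!(V))$ and $B_m^\dagger(T_*(V))$ are total complexes of an $(m-1)$-cube of identity maps, so they are acyclic. Thus, outside the open stratum, $L_n(T_!(V))$ has zero stalks and $L_n(T_*(V))$ has zero costalks. By (a), they are $g_{n!}\Lc_n(V[1])$ and $g_{n*}\Lc_n(V[1])$. The map $L_n(\omega)$ is the identity on the open stratum, so it is the canonical map.

Since $\boxtimes$ is exact, the images $g_{n!*}\Lc_n(V[1])$ of these maps form a factorizable perverse sheaf. Since $\phi$ is exact, $\Phi$ takes it to the image of $\omega$, which is $T_{!*}(V)$.\qed

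\section{Example: the case $n=2$}\label{sec:ex}

\paragraph{The inductive step.}
For $n=2$ we have $M(A)=N(A)=A_1\otimes A_1$, and \eqref{eq:bialg} reads $\Delta_{1,1}\mu_{1,1}=\Id+R$. Modulo translations, $X_2^\circ$ is $\CC\setminus\{0\}$. The sheaf $F^\circ$ is a shifted local system with fiber $A_1\otimes A_1$ and monodromy $t=-R$. So both sides of Proposition \ref{prop:trunc} classify factorizations of $\Id-t$ through an object $A_2$. This is the classical description of perverse sheaves on a disk by nearby and vanishing cycles \cite{Be}.

\paragraph{The reflection in (e) is necessary.}
Let $\Vc$ be the category of finite-dimensional $\ZZ$-graded vector spaces, with braiding $v\otimes w\mapsto q^{\deg v\deg w}\,w\otimes v$, where $q\in\k^*$ and $q^2\neq1$. Let $A=T_!(V)$ for a line $V$ of degree $1$. Both $R_{V,V}$ and $R_{V^*,V^*}$ equal $q$. By (a), both $L_2(A)$ and $L_2(A^*)$ have monodromy $-q$ on the open stratum. But $\DD L_2(A)$ has monodromy $-q^{-1}$. So no functor satisfying (a) can satisfy (e) with $\tau^*$ left out.

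\end{document}
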